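\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Exact Sampling of the Maximum of a Random Walk Over a Concave Boundary Whenever It Is Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an algorithm that samples $\max_{n\ge0}\{S_n-g(n)\}$, together with the time of the maximum, exactly and in finite expected time. The increments have mean zero and finite variance, and are lattice or spread out. The boundary $g$ is concave with $g(t)/\sqrt t$ nondecreasing. The only other requirement is that the maximum be finite, so boundaries at the edge of the law of the iterated logarithm are covered. For arbitrary increments of finite variance and $g(n)=n^\alpha$, we show that a moment of order $2/\alpha$ in the right tail suffices. A lower bound shows that this moment is optimal and that the lattice or spread-out hypothesis cannot be removed from the first result.
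\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent with common law $F$, $E[X]=0$ and $E[X^2]=1$, and put $S_n=X_1+\dots+X_n$, $S_0=0$. We want to generate, without bias,
\[
M_g=\sup_{n\ge0}\{S_n-g(n)\}
\]
and the first time $\tau$ at which the supremum is attained. We work with the following boundaries and increments.

\begin{assumption}\label{A1}
The function $g$ is concave on $[0,\infty)$, $g(0)=0$, and $\psi(t):=g(t)/\sqrt t$ is positive and nondecreasing on $(0,\infty)$.
\end{assumption}

\begin{assumption}\label{A2}
$F$ is either lattice, or spread out (some convolution power of $F$ has a nonzero absolutely continuous component).
\end{assumption}

Running time is measured in the real-arithmetic model of Section \ref{sec:model}, which also lists the access to $F$ and $g$ that we use.

\begin{theorem}\label{th:main}
Under Assumptions \ref{A1} and \ref{A2}, if $M_g<\infty$ almost surely, then Algorithm 1 below outputs an exact sample of $(\tau,M_g)$, and its expected running time is finite.
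\end{theorem}

The theorem applies to $g(t)=t^\alpha$, $1/2<\alpha\le1$, with no moment beyond the second. It also applies to $g(t)=\sqrt{(2+\delta)t\log\log(t+3)}$ for every $\delta>0$, and to the finer concave boundaries of the Kolmogorov--Erd\H os--Feller upper class \cite{Feller46,Bai}. For these boundaries $E[\tau]=\infty$ even when the increments are bounded, so no method that generates the path up to $\tau$ can have finite expected running time.

We also determine what happens without Assumption \ref{A2}. For $g(t)=t^\alpha$ we give a sampler with finite expected running time whenever $E[(X^+)^{2/\alpha}]<\infty$ (Theorem \ref{th:path}). We then construct laws for which every exact algorithm built from analytic operations must draw, in distribution, at least $\tau$ increments (Theorem \ref{th:lower}). For such algorithms the moment $2/\alpha$ is optimal, and Theorem \ref{th:main} is false without Assumption \ref{A2}, even for bounded increments. We do not treat infinite variance or non-concave boundaries, and our constants are not tuned for practical use.

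The closest earlier work is by Blanchet, Dong and Liu \cite{BDL}. They sample $M_g$ in finite expected time for $g(t)=t^\alpha$, $1/2<\alpha<1$, when $F$ has a finite moment generating function near the origin. Linear boundaries were treated by Ensor and Glynn \cite{EG} for light tails, and by Blanchet and Wallwater \cite{BW} under a moment of order $2+\varepsilon$. All three methods generate the path step by step. Our Theorem \ref{th:path} follows the dyadic truncation and tilting of \cite{BW,BDL}.

Theorem \ref{th:main} takes another route. Because $g$ is concave, $M_g$ depends only on the concave majorant of the walk, whose faces form a Poisson process (Abramson and Pitman \cite{AP}). Such faces have been used to simulate extrema of L\'evy processes in \cite{GMU1,GMU2}. We show that all but finitely many faces can be drawn from an explicit, nearly Gaussian intensity. This is an algorithmic form of the summable error in the central limit theorem \cite{FKK}, and it uses Fourier inversion and the series method in the manner of Devroye \cite{Dev}. We then propose $(\tau,M_g)$ first and solve for one face, an idea related to the conditioning in \cite{AK}. The other faces are revealed only as far as the acceptance test requires. Finally, a linear Bernoulli factory \cite{Huber} decides whether the proposed value is ever exceeded.

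Section \ref{sec:main} develops the algorithm, and Section \ref{sec:time} bounds its running time. Section \ref{sec:general} deals with increments that need not satisfy Assumption \ref{A2}.

\section{Sampling strategy and construction of the algorithm}\label{sec:main}

The hypotheses of Theorem \ref{th:main} are in force in Sections \ref{sec:main} and \ref{sec:time}. Constants $C,c>0$ depend only on $F$ and $g$, and ``bounded'' means bounded by such a constant. Derivatives of concave functions are right derivatives. Assumption \ref{A1} gives
\begin{equation}\label{eq:slope}
g(t)/(2t)\le g'(t)\le g(t)/t,
\end{equation}
and $\psi(t)\to\infty$ by the law of the iterated logarithm. By the Hewitt--Savage law, $\limsup(S_n-g(n))$ is a constant. Removing the first step changes it by the nondegenerate variable $X_1-g'(\infty)$, so it cannot be finite. Hence $S_n-g(n)\to-\infty$ and $\tau<\infty$.

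In the lattice case let $X\in a+b\mathbb Z$ with $b$ maximal. For a sum of $\ell$ increments, $dh$ then denotes $b$ times counting measure on $a\ell+b\mathbb Z$. In the spread-out case $dh$ is Lebesgue measure and $b=0$. For a point $(\ell,h)$ we always write $z=h/\sqrt\ell$.

\subsection{The model of computation}\label{sec:model}

Define
\[
\sigma_t^2=E\Big[\frac{X^2}{1+X^2/t}\Big],\qquad
\epsilon_t=E\Big[X^2\min\Big(\frac{|X|}{\sqrt t},\frac{\sqrt t}{|X|}\Big)\Big],\qquad
w_n=\frac{\psi(n)}n e^{-\psi(n)^2/2\sigma_n^2},
\]
and let $\varphi_t$ be the $N(0,\sigma_t^2)$ density. Then $\sigma_t\uparrow1$, $\epsilon_t\le1$, $\epsilon_t\to0$ and $\int_0^\infty\epsilon_t\,dt/t=4$. Moreover $\sqrt t\,\epsilon_t$ is nondecreasing and $\epsilon_t/\sqrt t$ is nonincreasing, so $\sum\epsilon_n/n<\infty$. Differentiation gives
\begin{equation}\label{eq:sigma}
0\le t\,\partial_t\sigma_t^2\le\epsilon_t,\qquad
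0\le\sigma_m^2-\sigma_\ell^2\le2\epsilon_m\sqrt{m/\ell}\quad(\ell\le m).
\end{equation}

In the spread-out case there are $r\in\mathbb N$, $x_0<\infty$, $\kappa\in(0,1)$ and an interval $I$ with
\[
P\big(S_r\in\cdot\,,\ \max_{i\le r}|X_i|\le x_0\big)\ge\kappa\,\mathrm{Unif}(I),
\]
because the convolution of two bounded densities is continuous. So a block of $r$ increments can be \emph{marked}, with probability $\kappa$, in such a way that a marked block has entries in $[-x_0,x_0]$ and a sum uniform on $I$.

As in \cite{Dev}, real arithmetic, comparisons, integer parts, standard functions (including the normal distribution function) and uniform draws have unit cost. The algorithm may store finitely many constants depending on $F$ and $g$. In bounded expected time it can also:
\begin{enumerate}
\item[(a)] evaluate $g$, $g'$, $\sigma_n$, $\epsilon_n$ and $E[e^{itX};|X|\le\sqrt n]$;
\item[(b)] draw from $F$, draw from $F$ conditioned on $|X|>\sqrt n$, and (if $F$ is spread out) draw a block with its mark;
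\item[(c)] evaluate, and draw from, one probability mass function $p$ on $\mathbb N$ such that
\begin{equation}\label{eq:p}
\epsilon_n/n+n^{-2}\max_{k\le n}k^2w_k\le Cp_n .
\end{equation}
\end{enumerate}
These take the place of the cumulant function, the tilted draws and the auxiliary mass functions in \cite{BDL}. Lemma \ref{lm:series} shows that a mass function satisfying \eqref{eq:p} always exists.

\begin{remark}
If $E|X|^{2+\delta}<\infty$ with $0<\delta\le1$, we can take $p_n\asymp n^{-1-\delta/2}$ for $t^\alpha$, and $p_n\asymp n^{-1}(\log(n+1))^{-1-\delta/4}$ for $\sqrt{(2+\delta)t\log\log(t+3)}$. With only two moments we mix in the law proportional to $\epsilon_n/n$. It is obtained by rounding and rejection from $\tilde X^2e^{2\xi}$, which has density $\epsilon_t/(4t)$ when $\tilde X\sim x^2F(dx)$ and $\xi$ is an independent standard Laplace variable.
\end{remark}

A \emph{trial} of \emph{weight} $A$ for a measure $\nu$, of total mass $|\nu|\le A$, is a procedure that outputs a point of $dx$ with probability $\nu(dx)/A$ and otherwise fails. We can raise its weight by running it with a probability less than one, and we can add trials by mixing them. A procedure is \emph{fast} if its expected cost is bounded. We use three standard tools.

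\begin{enumerate}
\item[(T1)] Let $k(\ell)\ge0$ be a piecewise power of $\ell$ with boundedly many pieces. A computable density that is at most $\ell^{-3/2}k(\ell)e^{-|z-z_\ell|}$ with $z_\ell$ computable, or at most $\ell^{-3/2}1\{0<z\le k(\ell)\}$, has a fast trial of weight $C(1+\sum k(\ell)/\ell)$, by inversion and rejection. Sums of such envelopes are handled by mixing, and $k(\ell)=\epsilon_\ell$ by using $p$.
\item[(T2)] The outputs of a Poisson$(A)$ number of trials form a Poisson process with intensity $\nu$. All these trials succeed with probability $e^{|\nu|-A}$, and all fail with probability $e^{-|\nu|}$. To toss the latter coin we run the trials one at a time and stop at the first success, which takes at most $2A/(1+|\nu|)$ trials on average.
\item[(T3)] Suppose independent events have probabilities $r_i\le\min(1-c,C2^{-i})$, computable in time $C(i+1)$. Listing those that occur is fast: they are the occupied sites of a Poisson process with intensities $-\log(1-r_i)$ (see \cite{BNV}).
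\end{enumerate}

\subsection{Faces and candidates}

A \emph{face} is a point $(\ell,h)\in\mathbb N\times(0,\infty)$, with length $\ell$, height $h$ and slope $h/\ell$. Sets of faces are counted with multiplicity, and $\ell(A)$, $h(A)$ denote totals over a set $A$.

Let $\Gamma$ be concave, let $A$ be a finite nonempty subset of some collection of faces, and put $s=\Gamma'(\ell(A))$. Suppose that the set $A'$ of faces with slope greater than $s$ is finite. Since $A'$ maximizes $h-s\ell$ and $\Gamma$ lies below its tangent,
\begin{equation}\label{eq:prefix}
h(A)-\Gamma(\ell(A))\le h(A')-\Gamma(\ell(A')),\quad\text{with equality only if }A'\subset A .
\end{equation}
So the shortest maximizer $A$ of $h-\Gamma(\ell)$ is either empty or consists exactly of the faces with slope greater than $\Gamma'(\ell(A))$. In a finite collection it is found by sorting.

Let $\Pi$ be a Poisson process of faces with intensity $\mu(\ell,dh)=\ell^{-1}P(S_\ell\in dh)$, and let $\Pi(s)$ be its faces of slope greater than $s$. The next lemma rests on the description in \cite{AP}; we include a proof that allows atoms.

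\begin{lemma}\label{lm:faces}
$(\tau,M_g)$ has the law of the length and the value of the shortest maximizer of $h(A)-g(\ell(A))$ over finite $A\subset\Pi$. Also $E[\ell(\Pi(s))]\le2/s^2$.
\end{lemma}

\begin{proof}
Let $\tau_s$ be the first maximizer of $S_n-sn$. The pair $(\tau_s,S_{\tau_s})$ is a geometric sum of strict ladder steps, so the Spitzer--Baxter identity \cite[Ch.~XVIII]{FellerII} gives, for $|u|\le1$,
\[
E[u^{\tau_s}e^{itS_{\tau_s}}]=\exp\sum_{\ell\ge1}\ell^{-1}E[u^\ell e^{itS_\ell}-1;S_\ell>s\ell].
\]
Thus it has the law of $(\ell(\Pi(s)),h(\Pi(s)))$. The path up to $\tau_s$ and the increments after $\tau_s$ are independent, so both processes have independent increments as $s$ decreases. The transforms do not vanish and both processes are right-continuous, so they have the same law. If $\tau=n\ge1$, concavity gives $\tau_{g'(n)}=n$. Together with \eqref{eq:prefix} this proves the first claim. For the second, $s\tau_s/2\le\sup_n(S_n-sn/2)$, which has mean at most $1/s$ by Kingman's bound \cite{King}.
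\end{proof}

We explore $\Pi$ in order of decreasing slope. A \emph{state} is a triple $\omega=(L,\Delta,\bar s)$ with $L\ge0$ an integer, $\Delta\ge0$ and $0<\bar s\le\infty$. It records the length used so far, the distance below the best value so far, and the largest slope still available. A finite set $A$ of faces of $\Pi$ with slopes at most $\bar s$ has value
\[
v_\omega(A)=h(A)-g(L+\ell(A))+g(L)-\Delta .
\]
The maximum of $v_\omega$ is attained. This follows from \eqref{eq:prefix} and $S_n-g(n)\to-\infty$, since $v_\omega(\Pi(s)\setminus\Pi(\bar s))$ exceeds $h(\Pi(s))-g(\ell(\Pi(s)))$ by at most $g(L)+g(\ell(\Pi(\bar s)))$.

Let $q(\omega)$ be the probability that no set has positive value. Put $s_0=\infty$, $s_n=g'(n)$ for $n\ge1$, $\omega_n=(n,0,s_n)$ and $q_n=q(\omega_n)$.

Let $A_n$ be the set of faces with slope in $(s_n,\bar s]$. We call $n>L$ a \emph{candidate} with value $x>0$ if $L+\ell(A_n)=n$, $v_\omega(A_n)=x$, and every proper subset of $A_n$ has a smaller value. Let $K_\omega(n,dx)$ be the probability of this event. By \eqref{eq:prefix}, a shortest maximizer with positive value comes from a candidate. Conversely, the set $A_n$ of a candidate is the shortest maximizer exactly when adding faces of slope at most $s_n$ cannot improve it. Those faces are independent of $A_n$. Therefore
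\begin{equation}\label{eq:renewal}
P(\tau=n,\,M_g\in dx)=K_{\omega_0}(n,dx)\,q_n\ \ (n\ge1),\qquad
1-q(\omega)=\sum_nK_\omega(n,(0,\infty))\,q_n ,
\end{equation}
and $P(\tau=0)=q_0$.

Procedure B below is a trial for $K_\omega$ whose weight $Z_0>1$ does not depend on $\omega$. Procedure C tosses a coin with probability $q_n$ of heads.

\medskip\noindent\textbf{Algorithm 1.} Sampling $(\tau,M_g)$.
\begin{enumerate}
\item[i)] With probability $1/(1+Z_0)$ set $(n,x)=(0,0)$ and go to step iii).
\item[ii)] Run Procedure B at $\omega_0$. If it fails, return to step i); otherwise call its output $(n,x)$.
\item[iii)] Run Procedure C at $n$. On heads output $(n,x)$; on tails return to step i).
\end{enumerate}

\subsection{Separating the Gaussian faces}

\begin{lemma}\label{lm:local}
We can write $P(S_\ell\in dh)=f_\ell(h)\,dh+\rho_\ell(dh)$, with both terms nonnegative, so that:
\begin{enumerate}
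\item[(a)] $|\sqrt\ell f_\ell(h)-\varphi_\ell(z)|\le C_0\epsilon_\ell e^{-|z|}$, and for $0<\delta\le1$ the number $\sqrt\ell f_\ell(h)$ can be computed to within $\delta\epsilon_\ell e^{-|z|}$ in time $C(e^{|z|}/\delta)^{2/3}$;
\item[(b)] $\rho_\ell$ has a fast trial of weight $C\epsilon_\ell$;
\item[(c)] apart from a part of mass at most $Ce^{-c\ell}$, $\rho_\ell$ has a density at most $C\epsilon_\ell\ell^{-1/2}/(1+|z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\ell$ take $f_\ell=0$. Let $\ell$ be large, put $Y_i=X_i/\sqrt\ell$, and call $Y_i$ big if $|Y_i|>1$. Let $\hat F(t)=E[e^{itY};|Y|\le1]$, where $t=\xi+i\beta$ and $|\beta|\le1$. Since $EY=0$ and $E\min(|Y|,|Y|^3)=\epsilon_\ell/\ell$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\hat F(t)-1+\sigma_\ell^2t^2/(2\ell)|\le C(1+|\xi|)^3\epsilon_\ell/\ell .
\end{equation}
In the lattice case choose $x_0$ so that $F$ restricted to $[-x_0,x_0]$ still has span $b$. In both cases $e^{-\beta Y}1\{|Y|\le1\}\ge e^{-1}1\{|X|\le x_0\}$, so
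\begin{equation}\label{eq:modulus}
|\hat F(t)|\le\hat F(i\beta)-c\min(\xi^2/\ell,1)\le1+C/\ell-c\min(\xi^2/\ell,1)\qquad(b|\xi|\le\pi\sqrt\ell).
\end{equation}

For $\ell/2\le k\le\ell$ consider the defective law of $Y_1+\dots+Y_k$ on the event that no term is big. We define its \emph{smooth part} and a function $\Psi_k$. In the lattice case the smooth part is the whole law, and $\Psi_k=\hat F^k1\{-\pi\sqrt\ell<b\xi\le\pi\sqrt\ell\}$.

In the spread-out case the smooth part is the part where at least three of the first $n=\lfloor k/r\rfloor$ blocks are marked, and $\Psi_k$ is its transform. Write $\hat F^r=\kappa\hat u+\hat R$, where $\hat u$ is the transform of $\mathrm{Unif}(I/\sqrt\ell)$. Then $|\hat R(t)|\le\hat R(i\beta)\le1-\kappa+C/\sqrt\ell$. So $\hat F^k-\Psi_k$ is a sum of three explicit binomial terms, each $O(e^{-c\ell})$. For $|\xi|\ge\sqrt\ell$ we have $|\hat u|\le\min(1-c,C\sqrt\ell/|\xi|)$, whence
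\[
|\Psi_k|\le Cn^3|\hat u|^3(|\hat R|+\kappa|\hat u|)^{n-3}\le Ce^{-c\ell}|\xi|^{-3}.
\]

Now use \eqref{eq:taylor}, \eqref{eq:modulus}, the inequality $|x^\ell-y^\ell|\le\ell|x-y|\max(|x|,|y|)^{\ell-1}$, and $\epsilon_\ell\ge\epsilon_1/\sqrt\ell$. In both cases we get, on the whole strip,
\[
|\Psi_k(t)|\le C(1+|\xi|)^{-3},\qquad|\Psi_\ell(t)-e^{-\sigma_\ell^2t^2/2}|\le C\epsilon_\ell(1+|\xi|)^{-3}.
\]
The smooth part has density $u_k(z)=(2\pi)^{-1}\int e^{-itz}\Psi_k(t)\,dt$ with respect to $dh/\sqrt\ell$. Move the line of integration to $\beta=\pm1$; in the lattice case the vertical sides cancel by periodicity. This gives $u_k\le Ce^{-|z|}$ and $|u_\ell-\varphi_\ell|\le C\epsilon_\ell e^{-|z|}$.

Let $(D,\hat D)$ be either $(u_k,\Psi_k)$ or $(u_\ell-\varphi_\ell,\Psi_\ell-e^{-\sigma_\ell^2t^2/2})/\epsilon_\ell$. Poisson summation gives
\[
\sum_{j\in\mathbb Z}D(z+jH)=H^{-1}\sum_{t\in2\pi\mathbb Z/H}e^{-itz}\hat D(t),
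\]
where $H$ is a multiple of $b/\sqrt\ell$ in the lattice case. Take $H=2|z|+\log(C/\delta)+O(1)$ and keep the terms with $|t|\le C(e^{|z|}/\delta)^{1/2}$. This computes $D(z)$ to within $\delta e^{-|z|}$ in time $C(e^{|z|}/\delta)^{2/3}$. So (a) holds with $f_\ell(h)=u_\ell(z)/\sqrt\ell$.

Rejection from the envelope $Ce^{-|z|}$ is a fast sampler for the normalized smooth part. Indeed, comparing a uniform variable with approximations of accuracy $1,\frac12,\frac14,\dots$ costs $Ce^{2|z|/3}$ on average, and this is integrable against the envelope. The non-smooth part has an explicit mass $O(e^{-c\ell})$ and can be simulated block by block in expected time $C\ell$.

Let $J$ be the number of big terms and $\Sigma$ their sum. Then $EJ\le\epsilon_\ell\le1$ and $E|\Sigma|\le\epsilon_\ell$. The measure $\rho_\ell$ consists of the non-smooth part with $J=0$ and the part $J\ge1$. For the latter we draw $J$ by inversion and then draw the big terms. We draw the sum of the others as above if $J\le\ell/2$, and term by term otherwise. As $E[J\mid J\ge1]\le2$, this proves (b). Part (c) follows from $P(J>\ell/2)\le Ce^{-c\ell}$ and $e^{-|z-\Sigma|}\le(1+|\Sigma|)/(1+|z|)$.
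\end{proof}

Fix $C_1\ge C_0$ such that $\varphi_t(z)\le C_1e^{-|z|}/(1+|z|)$ for $t\ge1$. Given $\bar s$, set
\[
\ell_0=\max(1,\bar s^{-2}),\qquad\eta_\ell=C_1\big(\epsilon_\ell+\sqrt{\ell_0/\ell}\big),\qquad
\mu_s(\ell,h)=\ell^{-3/2}\big(\varphi_\ell(z)-\eta_\ell e^{-|z|}\big)^+1\{h>s\ell\}
\]
for $s\ge0$. Then $\mu_0\le f_\ell/\ell$, and $\mu_0$ vanishes if $\ell\le\ell_0$ or $h>\bar s\ell$. So the restriction of $\mu$ to slopes at most $\bar s$ equals $\mu_0+\mu^{\rm ex}$ for a positive measure $\mu^{\rm ex}$. We call the corresponding faces \emph{Gaussian} and \emph{extra}. For $s>0$ and a large constant $C_2$,
\begin{align}
\mu_s&\le C\ell^{-3/2}e^{-z}\min\{1,1/(s\sqrt\ell)\}1\{\ell>\ell_0\},\label{eq:upper}\\
\mu_s&\ge c\ell^{-3/2}\qquad\text{for }1<z\le2,\quad C_2\ell_0\le\ell\le s^{-2}.\label{eq:lower}
\end{align}

\begin{lemma}\label{lm:extra}
Uniformly in $\bar s$ and $s>0$:
\begin{enumerate}
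\item[(a)] $\mu^{\rm ex}$ has a fast trial of constant weight $A_0$, and its mass at a length $\ell>\ell_0$ is at most $C\eta_\ell/\ell$;
\item[(b)] $\mu$ restricted to slopes in $(s,\bar s]$ has a fast trial of weight $C(1+\min(1,\bar s)/s)$;
\item[(c)] tossing a coin with probability $e^{-|\mu_s|}$ is fast.
\end{enumerate}
\end{lemma}

\begin{proof}
The part $\rho_\ell/\ell$ of $\mu^{\rm ex}$ is handled by Lemma \ref{lm:local}(b) and \eqref{eq:p}. The rest has density at most $2\ell^{-3/2}\eta_\ell e^{-z}$ for $\ell>\ell_0$, and at most $C\ell^{-3/2}e^{-z}1\{z\le\bar s\sqrt\ell\}$ for $\ell\le\ell_0$. These envelopes have bounded mass. By Lemma \ref{lm:local}(a), the rejection step costs $Ce^{2z/3}$ on average given $z$. This proves (a), and (b) follows from (a) and \eqref{eq:upper}. For (c) put $y=\log^+(1/(s\sqrt{\ell_0}))$. By \eqref{eq:upper}, $\mu_s$ has a fast trial of weight $C(1+y)$, and by \eqref{eq:lower}, $|\mu_s|\ge cy-C$. Now apply (T2).
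\end{proof}

\subsection{Step ii) of Algorithm 1}\label{sec:stepii}

We first treat the Gaussian faces alone. The input consists of $\bar s$, an integer $m>\ell_0$, and a concave, strictly increasing function $G\le g$ with $G(0)=0$. Put $s=G'(m)$ and let $\Pi_s$ be a Poisson process with intensity $\mu_s$. Let $Q(dx)$ be the probability that
\begin{equation}\label{eq:Q}
\ell(\Pi_s)=m,\qquad h(\Pi_s)-G(m)\in dx,\qquad h(A)-G(\ell(A))<x\ \text{ for all }A\subsetneq\Pi_s .
\end{equation}
Define
\[
\lambda=G(m)/\sqrt m,\quad\Lambda=\max(\lambda,1),\quad\vartheta=\Lambda/\sqrt m,\quad\theta=\vartheta/\sigma_m^2,\quad\varsigma=\min(1,s\sqrt m).
\]
Note that $s\le\vartheta\le\max(1,g(1))$. For $u>0$ write $v=u\ell/m$ and $\chi(v)=e^{v-v^2}$, and tilt the intensity:
\[
T(\ell,h)=e^{\theta h-\theta\vartheta\ell/2}\chi(v)1\{\ell\le m\},\qquad\nu=T\mu_s,\qquad\cZ_u=e^{|\nu|-|\mu_s|}.
\]
With $z'=z-\theta\sigma_\ell^2\sqrt\ell$, completing the square gives, for $\ell\le m$,
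\begin{equation}\label{eq:tilt}
T(\ell,h)\varphi_\ell(z)=\varphi_\ell(z')\,\chi(v)\,e^{-\theta^2\ell(\sigma_m^2-\sigma_\ell^2)/2}\le C_3e^{-z'^2/2}.
\end{equation}
Lemma \ref{lm:coin} will supply a computable $\bar\cZ\ge\sup_u\cZ_u$ and the coin in step ii) below.

\medskip\noindent\textbf{Procedure A.} A trial for $Q$.
\begin{enumerate}
\item[i)] Independently draw $u$ with density $ue^{-u}$, $U$ uniform on $(0,1)$, and $x>0$ with law proportional to $e^{-\theta x}dx$. (In the lattice case $G(m)+x\in am+b\mathbb Z$.)
\item[ii)] Toss a coin with probability $\cZ_u/\bar\cZ$, and fail on tails.
\item[iii)] Let $\Pi'$ be a Poisson process with intensity $\nu$. Put $\ell_*=m-\ell(\Pi')$, $h_*=G(m)+x-h(\Pi')$ and $R=\ell_*^2\nu(\ell_*,h_*)/(C_3\sqrt m)$, with $R=0$ if $\ell_*\le0$. Output $x$ if the following hold, and fail otherwise:
\begin{enumerate}
\item[(A1)] $U\le R$;
\item[(A2)] $h(A)-G(\ell(A))<x$ for all $A\subset\Pi'$;
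\item[(A3)] $h(B)>G(m)-G(m-\ell(B))$ for all nonempty $B\subset\Pi'$.
\end{enumerate}
\end{enumerate}
Section \ref{sec:costA} shows how to decide step iii) without generating all of $\Pi'$.

\begin{proposition}\label{pr:A}
Procedure A is a trial for $Q$ of weight
\[
Z=2C_3m^{-3/2}e^{-\theta G(m)+\theta\vartheta m/2}\,\bar\cZ\int_{x>0}e^{-\theta x}dx .
\]
\end{proposition}

\begin{proof}
For a set of faces $(l_i,h_i)$ with total length $m$ and total height $y=G(m)+x$,
\[
1=\sum_i\int_0^\infty\frac{2u\,l_i^2}{m^2}e^{-u^2\sum_jl_j^2/m^2}du
=\frac{2e^{-\theta y+\theta\vartheta m/2}}{m^2}\int_0^\infty ue^{-u}\prod_jT(l_j,h_j)\sum_il_i^2\,du .
\]
Insert this identity into the probability of \eqref{eq:Q}. The product turns the law of $\Pi_s$ into $\cZ_u$ times the law of $\Pi'$. Next apply the Mecke equation $E\sum_{\pi\in\Pi'}f(\pi,\Pi'\setminus\{\pi\})=\int Ef(\pi,\Pi')\,\nu(d\pi)$ \cite[Thm.~4.1]{LP}. The selected face has to be $(\ell_*,h_*)$. The last condition in \eqref{eq:Q} becomes (A2) for sets that omit this face, and (A3) for the complements of sets that contain it. Hence
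\[
Q(dx)=2C_3m^{-3/2}e^{-\theta G(m)+\theta\vartheta m/2}e^{-\theta x}dx\int_0^\infty ue^{-u}\cZ_u\,E[R;\text{(A2), (A3)}]\,du .
\]
By \eqref{eq:tilt}, $R\le(\ell_*^+/m)^{1/2}\le1$, and the claim follows.
\end{proof}

The extra faces are absorbed into the boundary. For an integer $L'\ge0$ put $\pi(0)=1$ and, for $m\ge1$,
\[
\pi(m)=C_4\Big[\frac{\min(y_m,1/y_m)^\gamma}m1\{m\le L'\}+\frac{L'}{m^2}1\{m>L'\}+\frac{\sqrt{\ell_0}}{m^{3/2}}1\{m>\ell_0\}+p_m\Big],
\]
where $y_m=g'(L')\sqrt m$ and $\gamma>0$ is the constant of Lemma \ref{lm:coin}. The total mass of $\pi$ is bounded, so $\pi$ has a fast trial of constant weight $Z_1\ge1$. Lemma \ref{lm:B} will show that $Z\le\pi(m)$ in step iii) below when $C_4$ is large.

\medskip\noindent\textbf{Procedure B.} A trial for $K_\omega$, where $\omega=(L,\Delta,\bar s)$.
\begin{enumerate}
\item[i)] Draw $J$ with $P(J=k)=(k+1)e^{-A_0}A_0^k/(k!\,(A_0+1))$. Run $J$ trials for $\mu^{\rm ex}$ and sort the resulting extra faces by decreasing slope. Draw $j$ uniformly from $\{0,\dots,J\}$ and let $\cE$ be the first $j$ faces; fail if there are fewer than $j$. Put
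\[
L'=L+\ell(\cE),\qquad\Gamma(t)=\min_{D\subset\cE}\{g(L+\ell(D)+t)-h(D)\},\qquad G=\Gamma-\Gamma(0).
\]
\item[ii)] Run the trial for $\pi$ to get $m$, and put $n=L'+m$, $s=s_n$. Fail if $n=L$ or $1\le m\le\ell_0$. Also fail unless $\cE$ is exactly the set of extra faces with slope greater than $s$, and $D=\cE$ is the only minimizer in $\Gamma(m)$.
\item[iii)] If $m=0$, set $x=0$ and continue with probability $e^{-|\mu_s|}$. If $m>0$, continue with probability $Z/\pi(m)$ and run Procedure A to get $x$.
\item[iv)] If nothing has failed and $x'=x-\Gamma(0)+g(L)-\Delta$ is positive, output $(n,x')$. Otherwise fail.
\end{enumerate}

\begin{proposition}\label{pr:B}
Procedure B is a trial for $K_\omega$ of weight $Z_0=(A_0+1)Z_1$.
\end{proposition}

\begin{proof}
The function $G$ is concave and strictly increasing, and
\begin{equation}\label{eq:G}
g(L'+t)-g(L')\le G(t)\le g(t).
\end{equation}
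If step ii) succeeds with $m>0$, then $G'(m)=s$, so the input of Procedure A is valid. The size bias of $J$ cancels the uniform choice of $j$. Thus step i) gives each initial segment $\cE$ of a Poisson process of extra faces the weight $1/(A_0+1)$.

Given the extra faces and $n$, we have $A_n=\cE\cup\Pi_s$ for exactly one such segment, and we need $\ell(\Pi_s)=m$. The proper subsets of $A_n$ that contain $\Pi_s$ have smaller value exactly when $\cE$ is the only minimizer in $\Gamma(m)$. Given this, the other proper subsets have smaller value exactly when the last condition in \eqref{eq:Q} holds. For $m=0$ the requirement is just that $\Pi_s$ be empty. Finally, $v_\omega(A_n)=x'$.
\end{proof}

\subsection{Step iii) of Algorithm 1}

We use the following case of \cite[Thm.~1]{Huber}. If $Z_0>1$ and $Z_0y\le1/2$, a coin with probability $Z_0y$ can be produced from independent coins with unknown probability $y$, using at most $19Z_0$ of them on average and bounded work per coin. The constant $n_0$ below is fixed in Section \ref{sec:costC}.

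\medskip\noindent\textbf{Procedure C.} A coin with probability $q_n$.
\begin{enumerate}
\item[i)] For $j=0,1,\dots$ put $N_j=2^j\max(n_0,4n)$. Extend the list $D_j$ of faces with slope in $(s_{N_j},s_n]$ by generating the new band of slopes, and put $L_j=n+\ell(D_j)$. Stop at the first $j$ with $4L_j\le N_j$.
\item[ii)] If some subset of $D_j$ has positive value $v_{\omega_n}$, output tails. Otherwise put $\omega=(L_j,-v_{\omega_n}(D_j),s_{N_j})$.
\item[iii)] Define an auxiliary coin as follows: run Procedure B at $\omega$, return tails if it fails, and return the result of Procedure C at $n'$ if it outputs $(n',x')$. Apply the Bernoulli factory to this coin, and output the opposite of its result.
\end{enumerate}

By \eqref{eq:prefix}, the shortest maximizer of $v_{\omega_n}$ is a subset or a superset of $D_j$. So when step iii) is reached, the conditional probability that no set has positive value is $q(\omega)$. If the recursive calls are exact, \eqref{eq:renewal} shows that the auxiliary coin has probability $(1-q(\omega))/Z_0$, and step iii) gives heads with probability $q(\omega)$. In Section \ref{sec:costC} we check that the factory applies and that the recursion terminates.

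\section{Running time analysis}\label{sec:time}

The proof of Theorem \ref{th:main} has four parts.
\begin{enumerate}
\item Finiteness of $M_g$ forces $\sum w_n<\infty$, so that $p$ exists (Lemma \ref{lm:series}).
\item Procedure A has polylogarithmic cost in $\Lambda/\varsigma$, and bounded cost on a class of regular inputs (Lemmas \ref{lm:coin} and \ref{lm:lazy}). The second bound is needed because $\sum w_n$ may converge arbitrarily slowly.
\item The other inputs are rare enough to pay for their cost, so Procedure B is fast (Lemma \ref{lm:B}).
\item The recursion in Procedure C is subcritical (Lemma \ref{lm:C}).
\end{enumerate}

\subsection{Convergence of the series}

\begin{lemma}\label{lm:shift}
Let $L\ge0$, $m\ge1$, $s=g'(L+m)$ and $y=(g(L+m)-g(L))/\sqrt m$. Then $s\sqrt m\le y\le4s\sqrt m$. If $m\le L$, then $g'(L)/4\le s\le g'(L)$. If $m>L$ and $\lambda\ge y$, then $\lambda\ge\psi(m)/4$ and, with $\Lambda=\max(\lambda,1)$,
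\begin{equation}\label{eq:shift}
\frac\Lambda m e^{-\lambda^2/2\sigma_m^2}\le C\Big(w_m+\frac L{m^2\psi(m)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
All claims but the last follow from concavity and \eqref{eq:slope}. If $L/m\ge\Lambda^{-4}/4$, then \eqref{eq:shift} holds because its left side is at most $C\Lambda^{-5}/m$. Otherwise $\lambda\ge\psi(m)(1-\sqrt{L/m})$ gives $\psi(m)^2\le\lambda^2+3$. Since $\max(t,1)e^{-t^2/2\sigma_m^2}$ decreases in $t\ge0$ and $\psi(m)\ge\psi(1)$, the left side is then at most $Cw_m$.
\end{proof}

The next lemma is a version of one half of Feller's test \cite{Feller46,Bai}. We prove it because $\psi(n)/\sigma_n$ need not be monotone.

\begin{lemma}\label{lm:series}
$\sum w_n<\infty$, and there is a probability mass function satisfying \eqref{eq:p}.
\end{lemma}

\begin{proof}
Suppose that $\sum w_n=\infty$. Then $s_n\to0$, since otherwise $\psi(n)\ge c\sqrt n$. Let
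\[
B_n=\{1/s_n\le S_n-g(n)\le2/s_n\},\qquad Y=\sum_{n=N}^{N'}s_n^21_{B_n},\qquad\Sigma=\sum_{n=N}^{N'}w_n ,
\]
with $N$ large. On $B_n$ we have $S_n/\sqrt n=\psi(n)+O(1/\psi(n))$. So Lemma \ref{lm:local}(a) gives $s_n^2P(B_n)\ge cw_n-C\epsilon_n/n$, and $EY\ge c\Sigma-C$.

Condition on the path up to the first index $L\in[N,N']$ at which $B_L$ occurs. For $n=L+m$, the event $B_n$ requires $(S_n-S_L)/\sqrt m$ to lie within $2/(s_n\sqrt m)\le8/y$ of the number $y$ in Lemma \ref{lm:shift}. By Lemma \ref{lm:local}(a) and (c), $s_n^2$ times its conditional probability is at most
\[
\frac{Cy}m\Big(e^{-y^2/2\sigma_m^2}+\frac{\epsilon_m}{1+y}\Big)+Ce^{-cm}.
\]
For $m\le L$ we have $y\asymp g'(L)\sqrt m$, and these terms have a bounded sum. For $L<m\le N'$ their sum is at most $C(1+\Sigma)$ by \eqref{eq:shift}. Hence $EY\le C(1+\Sigma)P(Y>0)$. Letting $N'\to\infty$ and then $N\to\infty$, we find that infinitely many $B_n$ occur with positive probability. On that event $M_g=\infty$, a contradiction.

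For $n/2\le k\le n$ we have $nw_n\le Ckw_k+C\epsilon_n$. Indeed, if $\psi(n)^2\epsilon_n\le1$ this follows from \eqref{eq:sigma} and $\psi(k)\le\psi(n)$, and otherwise from $nw_n\le C\psi(n)^{-2}$. Summing over $k$ gives $n^2w_n\le C(\sum_{k\le n}kw_k+n\epsilon_n)$, and the right side is nondecreasing in $n$. So we can take $p_n$ proportional to the summable sequence $n^{-2}\sum_{k\le n}kw_k+\epsilon_n/n$.
\end{proof}

\subsection{The cost of Procedure A}\label{sec:costA}

In this subsection an evaluation of $G$ counts as one operation. Put $\ell_1=m/\Lambda^2$ and $\bar\nu(\ell,h)=\ell^{-3/2}e^{-|z'|}$. Let $\lambda_0$ be a large constant. We call the input \emph{regular} if
\begin{equation}\label{eq:regular}
\lambda\ge\lambda_0,\qquad\eta_m\le\lambda^2e^{-\lambda^2/2\sigma_m^2},\qquad s\ge\vartheta/5,\qquad G(t)\ge0.99\lambda\sqrt t\ \text{ on }[m\lambda^{-8},m].
\end{equation}
The bounds for regular inputs apply when the procedure is told that its input is regular.

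For a regular input, $\epsilon_m$ and $1/m$ are $O(e^{-\lambda^2/4})$. Concavity and the last condition, used at $t=m/2$ and $t=0.49m$, give
\begin{equation}\label{eq:margin}
G(t)-\vartheta t\ge0.4\,\vartheta\min(t,m-t)\ \text{ on }[0,m],\qquad s\le G'(0.9m)\le0.75\,\vartheta .
\end{equation}
Put $z^\circ=z-\vartheta\sqrt\ell$ and $\nu^\circ=\ell^{-3/2}\varphi_m(z^\circ)\chi(v)$. By \eqref{eq:sigma},
\begin{equation}\label{eq:small}
0\le z'-z^\circ\le\frac C\lambda,\quad\theta^2\ell(\sigma_m^2-\sigma_\ell^2)\le\frac C\lambda\quad(\ell\le m),\qquad\sigma_m^2-\sigma_\ell^2\le\frac C{\lambda^3}\quad(\ell_1<\ell\le m).
\end{equation}
In particular,
\begin{equation}\label{eq:low}
\ell_1<\ell\le m\ \text{ and }\ h\le0.75\,\vartheta\ell\quad\Longrightarrow\quad z'\le-\vartheta\sqrt\ell/8 .
\end{equation}

\begin{lemma}\label{lm:point}
For a regular input and $1\le\ell<m$,
\[
|\nu-\nu^\circ|\le C\bar\nu\,\lambda^{-1}\big(\sqrt{m/\ell}+m/(m-\ell)\big).
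\]
\end{lemma}

\begin{proof}
For $\ell\le\ell_1$ this follows from $\nu,\nu^\circ\le C\bar\nu$. Let $\ell>\ell_1$. By \eqref{eq:tilt} and \eqref{eq:small}, $\ell^{-3/2}T\varphi_\ell(z)$ is within $C\bar\nu/\lambda$ of $\nu^\circ$. It remains to bound the fraction of this density that is removed in the definition of $\mu_s$.

By \eqref{eq:low}, $1\{h\le s\ell\}\le8|z'|\lambda^{-1}\sqrt{m/\ell}$. Next, $\eta_\ell\le\lambda\eta_m$. So for $0<z\le\lambda-1$ the fraction removed by the subtraction is at most $C\eta_\ell e^{z^2/2\sigma_\ell^2}\le C\lambda^3e^{-\lambda}\le C/\lambda$. For $z>\lambda-1$ we have $1+z'\ge\lambda(1-\sqrt{\ell/m})$, so the fraction is at most $1\le2(1+|z'|)\lambda^{-1}m/(m-\ell)$. The Gaussian density absorbs the factors $1+|z'|$.
\end{proof}

\begin{lemma}\label{lm:coin}
There are a constant $\gamma\in(0,1)$ and a number $\bar\cZ$, computable in bounded time, with $\sup_u\cZ_u\le\bar\cZ\le C\Lambda^2\varsigma^{2\gamma}$. Step ii) of Procedure A has expected cost at most $C(1+\log(\Lambda/\varsigma))$, and it is fast for regular inputs. Moreover,
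\begin{equation}\label{eq:Z}
Z\le Cm^{-1}\varsigma^{2\gamma}\Lambda e^{-\lambda^2/2\sigma_m^2}.
\end{equation}
\end{lemma}

\begin{proof}
We subtract two measures of known mass. For $\ell_1<\ell\le m$ let $\nu_1=\log(1+1/\ell)\ell^{-1/2}\varphi_\ell(z')$, averaged in the lattice case over the cell of length $b$ centered at $h$. Its mass telescopes and is at most $\log(2\Lambda^2)$.

For $C_2m\le\ell\le s^{-2}$ let $\nu_2$ spread the mass $\gamma\log(1+1/\ell)$ uniformly over $1<z\le2$. By \eqref{eq:lower}, $\nu_2\le\mu_s$ if $\gamma$ is small. Its mass also telescopes, and equals $2\gamma\log(1/\varsigma)+O(1)$.

Put $f=\nu-\mu_s-\nu_1+\nu_2$. We have $(\chi-1)^+\le2v1\{v\le1\}$ and $|\chi-1|\le2v$. For $\ell\le\ell_1$ we have $f=(T-1)\mu_s$ and $|T/\chi-1|\le C\vartheta\sqrt\ell\,e^{C|z|}$. For $\ell_1<\ell\le m$ we use \eqref{eq:tilt} and $|\nu_1-\ell^{-3/2}\varphi_\ell(z')|\le C\bar\nu/\sqrt\ell$. For $\ell>m$ we have $-\mu_s\le f\le0$. Altogether,
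\begin{align*}
f^+&\le C\bar\nu\,\big(\vartheta\sqrt\ell\,1\{\ell\le\ell_1\}+v1\{v\le1\}+\ell^{-1/2}\big)1\{\ell\le m\},\\
f^-&\le C\bar\nu\,(\vartheta\sqrt\ell+v)1\{\ell\le\ell_1\}+\big((\nu_1-\nu)^++\mu_s\big)1\{\ell>\ell_1\}.
\end{align*}
By (T1), $f^+$ has a fast trial of constant weight $A_1$, independent of $u$. By \eqref{eq:upper} and $\nu_1\le C\bar\nu$, $f^-$ has a fast trial of weight $C(1+u+\log(\Lambda/\varsigma))$.

For a regular input the last weight improves to $C(1+u)$. Indeed $s\ge\vartheta/5$ controls the term $\mu_s$, and Lemma \ref{lm:point} and \eqref{eq:small} give
\[
(\nu_1-\nu)^+\le C\bar\nu\,\big(v+\ell^{-1/2}+1/(\vartheta\sqrt\ell)+\ell/m\big)\qquad(\ell_1<\ell\le m).
\]
(For $\ell>m/2$ this is just $\nu_1\le C\bar\nu$.)

Now take $\bar\cZ=\exp(|\nu_1|-|\nu_2|+A_1)$. Then $\cZ_u/\bar\cZ=e^{|f^+|-A_1}e^{-|f^-|}$, where $|f^\pm|$ are total masses, and (T2) provides both factors. Finally, \eqref{eq:Z} follows from Proposition \ref{pr:A} and $\int_{x>0}e^{-\theta x}dx\le C/\theta$.
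\end{proof}

\begin{lemma}\label{lm:lazy}
Step iii) of Procedure A can be decided at expected cost $C(1+\log\Lambda)^5$, and at bounded expected cost for regular inputs.
\end{lemma}

\begin{proof}
\emph{Revealing $\Pi'$.} Shell $i\ge0$ consists of the faces with $2^{-i-1}m<\ell\le2^{-i}m$. A face in shell $i$ is \emph{atypical} if one of the following holds:
\[
|z'|>i+1;\qquad\ell\le\ell_1\text{ and }z\le(\vartheta\sqrt\ell)^{1/2};\qquad\ell>\ell_1\text{ and }z'\le-\vartheta\sqrt\ell/8 .
\]
On these three sets $\nu$ is at most $C\bar\nu\ell/m$, $C\ell^{-3/2}$ and $C\bar\nu/(\vartheta\sqrt\ell)$ respectively. So the atypical faces have a fast trial of constant weight, and we generate all of them first.

The typical faces of shell $i$ come from $J_i$ trials of one constant weight, where the $J_i$ are i.i.d.\ Poisson. By (T3) we list the indices with $J_i>i+1$, and we draw those $J_i$ by inversion. Any other $J_i$ is drawn from its conditional law when it is needed. Put
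\[
W=1+\sum_{i:\,J_i>i+1}J_i+\sum_{\rm atypical}(1+|z'|).
\]
This number is now known, and each of its moments is bounded uniformly in $u$. Shell $i$ contains at most $W(i+1)$ faces, and
\begin{equation}\label{eq:shell}
\sum_{\text{shell }i}(1+|z'|)\le2W(i+1)^2 .
\end{equation}

At stage $k=1,2,\dots$ we reveal shell $k-1$. Let $\Pi'_k$ be the set of all faces known by then, and let $\delta_k=W2^{-k/3}$. The remaining faces satisfy
\begin{equation}\label{eq:rest}
\sum\ell\le C\delta_k^2m,\qquad\sum(1+|z'|)\sqrt\ell\le C\delta_k\sqrt m,\qquad\sum h\le C\Lambda\delta_k\sqrt m .
\end{equation}
If $2^k>m$, nothing remains and the decision is exact. Stage $k$, including the tests below, costs at most $CW^2k^4$. If $k^*$ is the deciding stage, the Cauchy--Schwarz inequality bounds the expected cost by
\begin{equation}\label{eq:cost}
C\sum_kk^4P(k^*\ge k)^{1/2}.
\end{equation}
Note that $U$, $x$ and $(u,W,\Pi')$ are independent, and that $x$ lies in a given interval of length $t$ with probability at most $C\theta(t+b)$.

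\emph{A reduction of (A3).} Suppose $\ell_*\ge1$ and that $B$ violates (A3). If $B$ has a face of slope greater than $G'(m-\ell(B))$, then by concavity removing it leaves a strict violation, and in particular a nonempty set. Thus
\begin{equation}\label{eq:minimal}
\text{all slopes in a minimal violating set $B$ are at most }G'(m-\ell(B)).
\end{equation}
On a known set of faces, (A3) is checked by sorting, since \eqref{eq:prefix} applies to the complements of the sets $B$. Note also that (A1) implies $\ell_*\ge U^2m$.

\emph{The general rule.} For real $\ell\in[1,m]$ let
\[
\tilde R(\ell,h)=\sqrt\ell\,T(\ell,h)\big(\varphi_\ell(z)-\eta_\ell e^{-|z|}\big)^+/(C_3\sqrt m),
\]
and let $\tilde R=0$ for $\ell\le1$. This function is continuous. Where it is positive, it is the difference of two terms, each at most $\sqrt{\ell/m}\,e^{-z'^2/2}$. Applying $\ell\partial_\ell$ or $\sqrt\ell\,\partial_h$ to the logarithm of either term gives $O(\Lambda^2+u^2+z'^2)$, by \eqref{eq:sigma}, $|\ell\partial_\ell\log\eta_\ell|\le1/2$ and $|z|\le|z'|+\Lambda$. Integrating,
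\[
|\tilde R(\ell,h)-\tilde R(\ell',h')|\le C(\Lambda^2+u^2)\big(|\ell-\ell'|^{1/2}+|h-h'|\big)/\sqrt m .
\]
Conditions (A1) and (A2) amount to three comparisons:
\[
U\le\tilde R(\ell_*,h_*),\qquad x>h(\Pi')+s\ell_*-G(m),\qquad x>\max_{A\subset\Pi'}\{h(A)-G(\ell(A))\}.
\]
By \eqref{eq:rest}, using $\Pi'_k$ in place of $\Pi'$ changes the first right side by at most $C(\Lambda^2+u^2)\Lambda\delta_k$, and the other two by at most $C\Lambda\delta_k\sqrt m$.

Given (A1), \eqref{eq:minimal} shows that only slopes up to $G'(\ell_*)\le\vartheta U^{-2}$ matter for (A3). If $2^k\ge\Lambda^2U^{-8}$, every unrevealed face is typical and has $\ell\le\ell_1$, so its slope exceeds $\vartheta(\vartheta\sqrt\ell)^{-1/2}\ge\vartheta U^{-2}$.

The rule stops when $2^k\ge\Lambda^2U^{-8}$ and the error bounds settle all three comparisons. A comparison is unsettled only if its true sides differ by at most twice its error bound. We have $P(W(1+u^2)>2^{k/6})\le C2^{-k/6}$, and $\theta\le C\Lambda2^{-k/2}$ while $2^k\le m$. Therefore
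\begin{equation}\label{eq:tail}
P(k^*>k)\le C\Lambda^32^{-k/8},
\end{equation}
and \eqref{eq:cost} gives the first claim.

\emph{A second rule for regular inputs.} The event
\[
\mathcal G=\{W\le\lambda^{1/4},\ U\ge\lambda^{-1/4},\ x\ge\lambda^{-2}\sqrt m\}
\]
is known at the start, and $P(\mathcal G^c)\le C\lambda^{-1/4}$. Suppose that $\mathcal G$ and (A1) hold, and let $A\subset\Pi'$ have length $t\ge1$. Then $m-t\ge\ell_*\ge\lambda^{-1/2}m$. Summing \eqref{eq:shell} over the shells that $A$ can meet, and using \eqref{eq:small}, we get
\[
|h(A)-\vartheta t|\le C\lambda^{1/4}\sqrt t\,(1+\log(m/t))^2 .
\]
Since $\lambda_0$ is large, this has three consequences.
\begin{itemize}
\item If $t\ge m/10$, the margins in \eqref{eq:margin} at $t$ and $m-t$ are at least $0.4\lambda^{1/2}\sqrt m$. So $G(m)-G(m-t)<h(A)<G(t)$.
\item If $m\lambda^{-8}\le t<m/10$, then $G(t)-\vartheta t\ge\lambda\sqrt t/2$ by \eqref{eq:regular}. So $h(A)<G(t)$.
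\item If $t<m\lambda^{-8}$, then $h(A)\le\lambda^{-3}\sqrt m<x$.
\end{itemize}
Thus (A2) holds, and any set violating (A3) has length less than $m/10$. By \eqref{eq:minimal} and \eqref{eq:margin}, a minimal violating set has all its slopes at most $0.75\vartheta$. Such faces are atypical, by \eqref{eq:low} if $\ell>\ell_1$ and by definition if $\ell\le\ell_1$. They are therefore already known, and on $\mathcal G$ it only remains to decide (A1).

Let $R^\circ=\ell^2\nu^\circ/(C_3\sqrt m)$ for $\ell>0$ and $R^\circ=0$ otherwise. As a function of $\ell$ and $h-\vartheta\ell$, its partial derivatives are bounded by $C/\sqrt{\ell m}$ and $C/\sqrt m$. By \eqref{eq:rest} and Lemma \ref{lm:point}, the value of $R^\circ$ computed from $\Pi'_k$ differs from $R$ by at most
\[
e_k=C\delta_k+Cm/\big(\lambda\,\ell(\Pi'_k)\big).
\]
The second rule stops, on $\mathcal G$, when this bound settles (A1). We run it alongside the general rule.

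Let $k\le\log_2\lambda$ and $u\le2^{k/4}$. By Lemma \ref{lm:point}, each shell $i\in[k/4,k/2]$ has $\nu$-mass at least $1/2$. So, outside an event of probability $Ce^{-ck}$, we have $\ell(\Pi'_k)\ge2^{-k/2-1}m$ and $W\le2^{k/6}$, and hence $e_k\le C2^{-k/6}$. As $U$ is independent of $R$, it follows that $P(k^*>k)\le Ce^{-ck}$ for $k\le\log_2\lambda$. By monotonicity this extends, with a smaller $c$, to $k\le48\log_2\lambda$. For larger $k$ it follows from \eqref{eq:tail}. So \eqref{eq:cost} is bounded.
\end{proof}

\subsection{The cost of Procedure B}

Procedure B declares the input of Procedure A regular when
\begin{equation}\label{eq:test}
\lambda\ge\lambda_0,\qquad\eta_m\le\lambda^2e^{-\lambda^2/2\sigma_m^2},\qquad L'\le m\lambda^{-10},\qquad\psi(m\lambda^{-8})\ge0.995\lambda .
\end{equation}
This test implies \eqref{eq:regular}. Indeed, for $t\ge m\lambda^{-8}$,
\[
G(t)\ge g(L'+t)-g(L')\ge g(t)(1-\sqrt{L'/t})\ge0.99\lambda\sqrt t,
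\]
and the case $t=m$ gives $s\ge\vartheta/5$ by Lemma \ref{lm:shift}.

\begin{lemma}\label{lm:B}
If $C_4$ is large, then $Z\le\pi(m)$ in step iii), and Procedure B is fast uniformly in $\omega$. Moreover $|K_\omega|\to0$ as $N\to\infty$, uniformly over the states $\omega=(L,\Delta,s_N)$ with $4L\le N$.
\end{lemma}

\begin{proof}
Let $Z^*=Z$ if \eqref{eq:test} holds, and $Z^*=Z\Lambda\varsigma^{-\gamma}$ otherwise. By Lemmas \ref{lm:coin} and \ref{lm:lazy}, Procedure A has expected cost at most $CZ^*/Z$. We claim that $Z^*\le\pi(m)$. By \eqref{eq:Z},
\[
Z^*\le Cm^{-1}\varsigma^\gamma\Lambda^2e^{-\lambda^2/2\sigma_m^2},
\]
and by \eqref{eq:G}, Lemma \ref{lm:shift} applies with $L'$ in place of $L$. If $m\le L'$, then $\lambda\ge s\sqrt m\asymp y_m$, so $Z^*\le Cm^{-1}\min(y_m,1/y_m)^\gamma$.

Now let $m>L'$. If \eqref{eq:test} holds, the claim follows from \eqref{eq:Z}, \eqref{eq:shift} and \eqref{eq:p}. Otherwise consider the first of its four conditions that fails.
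\begin{enumerate}
\item If $\lambda<\lambda_0$, then $\psi(m)<4\lambda_0$. So $m$ is bounded and $Z^*\le Cp_m$.
\item If the second fails, then $Z^*\le C\eta_m/m\le C(p_m+\sqrt{\ell_0}\,m^{-3/2})$, and $m>\ell_0$.
\item If the third fails, then $Z^*\le C\lambda^{-10}/m\le CL'/m^2$.
\item If the fourth fails, let $k=\max(1,\lfloor m\lambda^{-8}\rfloor)$. Either $k$ is bounded, or $\sigma_k^2\ge0.995$ and $\psi(k)<0.995\lambda$. In both cases $kw_k\ge ce^{-0.995\lambda^2/2}$. By \eqref{eq:p}, $p_m\ge cm^{-1}\lambda^{-8}e^{-0.995\lambda^2/2}\ge cZ^*$.
\end{enumerate}
This proves the claim. Procedure A is run with probability $Z/\pi(m)$, so step iii) uses a bounded expected number of operations and evaluations of $G$. By \eqref{eq:prefix}, each evaluation costs $C(J+1)$. The remaining steps are fast by Lemma \ref{lm:extra}.

For the last assertion, note that a candidate $n$ has $s_n<s_N$, so $n>N$. Condition on the Poisson process of extra faces. Each of its initial segments contributes at most $Z_1$ to $|K_\omega|$. If the extra faces have total length at most $N/4$, then $m>N/2\ge L'$. In that case \eqref{eq:Z} and \eqref{eq:shift} bound the contribution by
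\[
C\sum_{m>N/2}w_m+C/\psi(N/2),
\]
which tends to zero. By Lemma \ref{lm:extra}(a), the total length exceeds $N/4$ with probability at most
\[
\int\min(1,4\ell/N)\,d\mu^{\rm ex}\le C\ell_0/N+C\sqrt{\ell_0/N}+C\sum_\ell\epsilon_\ell/\max(\ell,N).
\]
This also tends to zero, because $\ell_0\le1+4N/\psi(N)^2$. The number of extra faces has a bounded second moment, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The cost of Procedure C}\label{sec:costC}

Choose the integer $n_0$ so that $\psi(n_0)^2\ge128$, and so that $|K_\omega|\le1/100$ in Lemma \ref{lm:B} whenever $N\ge n_0$.

\begin{lemma}\label{lm:C}
Procedure C gives heads with probability $q_n$, and it is fast uniformly in $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:slope} and Lemma \ref{lm:extra}(b), each band in step i) can be generated and sorted at bounded expected cost. Let $Y_j=4L_j/N_j$. By Lemma \ref{lm:faces} and \eqref{eq:slope}, band $j$ has expected length at most $8N_j/\psi(N_j)^2\le N_j/16$. Hence $EY_0\le5/4$ and
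\[
E[Y_{j+1}\mid Y_0,\dots,Y_j]\le Y_j/2+1/4 .
\]
The drift is at most $-1/4$ while $Y_j>1$, so at most six bands are used on average. Step ii) is a scan of the sorted list.

In step iii), $1-q(\omega)\le|K_\omega|\le1/100$, so the factory applies. Suppose first that the recursive calls are replaced by ideal coins of unit cost. Then the output is exact. By Wald's identity the expected cost is bounded, and the expected number of ideal coins used is at most $19Z_0\cdot|K_\omega|/Z_0<1/5$.

Now use ideal coins only at recursion depth $d$. By induction on $d$, the output is exact, the expected cost is at most $C\sum_{i<d}5^{-i}$, and an ideal coin is used with probability at most $5^{-d}$. The true procedure coincides with this one until an ideal coin is used. Letting $d\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:renewal}, Proposition \ref{pr:B} and Lemma \ref{lm:C}, one pass through Algorithm 1 outputs a point of $\{n\}\times dx$ with probability $P(\tau=n,M_g\in dx)/(1+Z_0)$. So the output is exact, and the expected number of passes is $1+Z_0$. Each pass is fast by Lemmas \ref{lm:B} and \ref{lm:C}.
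\end{proof}

\section{General increments}\label{sec:general}

We now drop Assumption \ref{A2}, keeping $E[X]=0$ and $E[X^2]=1$.

\subsection{Sampling of the path under an optimal moment condition}

In this subsection we assume that we can draw from $F$ and from $F$ conditioned on $X>\beta$, and that we can evaluate $P(X>\beta)$ and $E[e^{\theta X};X\le\beta]$.

\begin{theorem}\label{th:path}
Let $g(t)=t^\alpha$ with $1/2<\alpha<1$. If $E[(X^+)^{2/\alpha}]<\infty$, then $M_g$ and $(S_0,\dots,S_\tau)$ can be sampled exactly in finite expected time. If $E[(X^+)^{2/\alpha}]=\infty$, then $E[\tau]=\infty$.
\end{theorem}

\begin{proof}
Segment $j$ consists of the $n=2^j$ increments with indices in $(n,2n]$. Call it bad if one of its partial sums exceeds $y=n^\alpha/8$. Put $\zeta=\alpha-1/2$, $\beta=\zeta y/3$ and $\theta=3(\log n)/y$, so that $e^{\theta\beta}=n^\zeta$. Then
\[
D:=E[e^{\theta X};X\le\beta]\le1+\theta^2n^\zeta/2 .
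\]
Since $n^{1+\zeta}\theta^2\to0$, we have $\max(1,D)^n\le2$ and $D\ge1/4$ for large $j$.

We build a trial for the law of the segment restricted to the bad event, in two parts.
\begin{enumerate}
\item[i)] \emph{Some increment exceeds $\beta$.} Draw one uniformly chosen increment conditioned to exceed $\beta$, and the others from $F$. If the segment is bad, accept it with probability one over the number of increments above $\beta$. This has weight $nP(X>\beta)$ and cost $Cn$.
\item[ii)] \emph{No increment exceeds $\beta$.} Draw from $D^{-1}e^{\theta x}1\{x\le\beta\}F(dx)$ until the first $k\le n$ at which the partial sum $S$ exceeds $y$, and fail if there is none. Continue with probability $n^3e^{-\theta S}D^k/2\le1$. Complete the segment from $F$, and fail if an increment exceeds $\beta$. This has weight $2n^{-3}$. A tilted draw costs $Cn^\zeta$ by rejection from $F$, so the expected cost is at most $Cn^2$.
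\end{enumerate}
The total weight is $r_j=nP(X>\beta)+2n^{-3}$, and the moment condition gives $\sum2^jr_j<\infty$. Fix $j_0$ so that the bounds above hold and $r_j\le1/2$ for $j\ge j_0$. By (T3), select each $j\ge j_0$ independently with probability $r_j$, and run its trial. The successes are the bad segments with their increments, and the expected cost is finite.

Let $J\ge j_0$ be the least index such that no segment $j\ge J$ is bad. Then $E[2^J]<\infty$. Summing the thresholds gives $S_k\le S_{2^J}+k^\alpha/2$ for $k>2^J$. So $S_k-k^\alpha\le S_{2^J}-2^{J\alpha}$ for $k\ge2^{J+2}$, and $\tau<2^{J+2}$. It remains to fill in the path up to time $2^{J+2}$. We draw the first $2^{j_0}$ increments from $F$, and each missing segment by rejection, conditioned not to be bad.

For the converse, let $n<k\le2n$ and consider the event $\{\max_{i<k}|S_i|\le n^\alpha,\ X_k>4n^\alpha\}$. These events are disjoint, and each implies $\tau>n$. By Kolmogorov's inequality, $P(\tau>n)\ge nP(X>4n^\alpha)/2$ for large $n$. The sum of these bounds diverges when $E[(X^+)^{2/\alpha}]=\infty$.
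\end{proof}

\subsection{A lower bound}

Call an algorithm \emph{analytic} if each of its steps is one of the following:
\begin{enumerate}
\item[i)] applying a function from a fixed countable family of real-analytic functions on open sets (constants included);
\item[ii)] producing an integer in any measurable way from the history, possibly at random;
\item[iii)] drawing a uniform variable;
\item[iv)] drawing an \emph{increment} from any law that is absolutely continuous with respect to $F$, and that may depend on the history.
\end{enumerate}
The integers produced so far determine the next step, so branching is included. For the two boundaries in the next theorem, every operation used in this paper is of this kind: the functions of $n$ are tables of constants, and the truncated characteristic functions are entire. So are draws from exponential tilts of $F$.

\begin{theorem}\label{th:lower}
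There is a bounded random variable $V$ with the following property. Let $X_0$ be integer-valued, of finite variance and independent of $V$, and let $F$ be the law of $X_0+V$ after standardization. If $g$ satisfies Assumption \ref{A1} and $M_g<\infty$, then the number $N$ of increments drawn by any analytic algorithm that samples $M_g$ exactly satisfies
\[
P(N>k)\ge P(\tau>k)\qquad\text{for all }k .
\]
In particular $E[N]=\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $g(t)=t^\alpha$ with $1/2<\alpha<1$, and $E[(X_0^+)^{2/\alpha}]=\infty$;
\item[(b)] $g(t)=\sqrt{3t\log\log(t+3)}$ and $X_0=0$, so that the increments are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $i_0=1$, and let $i_j$ be $2i_{j-1}$ or $2i_{j-1}+1$ according to independent fair coins. Put $V=\sum_{j\ge1}2^{-i_j^2}$ and $\delta_j=2^{-4^{j+1}}$. The terms after the $j$th add up to at most $2\delta_j$, so the support of $V$ is covered by $2^j$ intervals of length $2\delta_j$.

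Call a set \emph{$k$-thin} if it is a countable union of sets, each of which is covered, for some $C$ and all $j$, by $C2^{jk}$ intervals of length $C\delta_j$. Such a set is Lebesgue null. The image of a subset of $(\operatorname{supp}F)^k$ under a locally Lipschitz function is $k$-thin. In particular the law of $M_g$ is carried by a null set.

We claim that $S_n$ gives no mass to $k$-thin sets if $n>k$. Truncate $n$ copies of $X_0+V$ after the $j$th term of $V$. Their sum is an integer plus $\sum_{i<2^{j+1}}c_i2^{-i^2}$, with integers $0\le c_i\le n$. It is a multiple of $2^{2^{j+2}-1}\delta_j$. So for large $j$, an interval of length $C\delta_j$ for the full sum is compatible with at most one truncated sum. Also $2^{2i-1}>n$ for $i\ge2^j$, so the truncated sum determines $c_i$ for $2^j\le i<2^{j+1}$, starting from the largest $i$. Any given values of these counts have probability at most $n!\,2^{-jn}$. Since $2^{jk}n!\,2^{-jn}\to0$, the claim follows.

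Fix one of the countably many finite sequences of integers that a run can produce. On this event the output is an analytic function $f(\mathbf u,\mathbf x)$ of the uniform variables $\mathbf u$ and the increments $\mathbf x$. Their joint law on the event is absolutely continuous with respect to the product of Lebesgue measure and copies of $F$.

Cover the domain of $f$ by countably many open boxes contained in it. On one box, and for fixed $\mathbf x$, the function $f(\cdot,\mathbf x)$ is either constant or has a nonzero gradient almost everywhere. In the second case the preimage of a null set is null. The output lies in a fixed null set almost surely, so this case has probability zero. In the first case the output is $f(\mathbf u_0,\mathbf x)$, where $\mathbf u_0$ is a fixed point depending only on the box.

Hence there is a $k$-thin set $D$ that contains the output almost surely on $\{N\le k\}$. By the claim, applied to translates of $D$,
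\[
P(N\le k)\le P(M_g\in D)\le P(\tau\le k)+\sum_{n>k}P(S_n-g(n)\in D)=P(\tau\le k).
\]

Case (a) now follows from Theorem \ref{th:path}. In case (b), $g(2n)\le2g(n)$ gives
\[
P(\tau>n)\ge P\Big(\max_{i\le n}|S_i|\le g(n)\Big)\,P\big(S_n>4g(n)\big).
\]
The first factor tends to one. For the second, split the sum into $\lceil\psi(n)^2\rceil$ nearly equal groups and require each to exceed five of its standard deviations. By the central limit theorem this has probability at least $e^{-C\psi(n)^2}\ge(\log n)^{-C'}$ for large $n$. Thus $E[\tau]=\infty$.
\end{proof}

\end{document}
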